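\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-nn}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\perdg}{\operatorname{per}_{\mathrm{dg}}}
\newcommand{\Colax}{\operatorname{Colax}}
\newcommand{\kCat}{\k\text{-}\mathbf{Cat}}
\newcommand{\kTri}{\k\text{-}\mathbf{Tri}}
\newcommand{\dgCat}{\k\text{-}\mathbf{dgCat}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
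\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title{Gluing and ungluing derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colax functor $X$ from a small category $I$ to dg categories over a commutative ring $\k$ has a Grothendieck construction $\Gr(X)$, which is graded by $I$. Asashiba in the linear case, and Asashiba and Pan in the dg case, glued suitable derived equivalences of $\k$-flat colax functors to derived equivalences of their Grothendieck constructions. We remove the flatness assumption and prove a converse. Two pseudofunctors are Morita equivalent if and only if their Grothendieck constructions are graded Morita equivalent. The same holds for all colax functors once new identities are adjoined to $I$. For linear categories, Morita equivalence can be replaced throughout by derived equivalence, defined by triangulated categories alone. For dg algebras concentrated in degrees $-1$ and $0$ it cannot: we construct colax functors with equal derived colax functors whose Grothendieck constructions are not derived equivalent. We also show that standard derived equivalence of colax functors is not a symmetric relation, which settles a question of Asashiba and Pan.
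\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a commutative ring and $I$ a small category. By a \emph{diagram} we mean a colax functor $X$ from $I$ to the 2-category $\dgCat$ of small dg $\k$-categories. It is \emph{linear} if every $X(i)$ is concentrated in degree $0$. The Grothendieck construction $\Gr(X)$ assembles the $X(i)$ into one dg category. Orbit categories, skew monoid algebras, and path and incidence categories over an algebra all arise in this way. The derived categories $\cD(X(i))$ form a colax functor $\cD(X)$ with values in triangulated categories, and $X$, $X'$ are called \emph{derived equivalent} if $\cD(X)$ and $\cD(X')$ are equivalent. Our starting point is the following.

\begin{thm}[{Asashiba \cite[Theorem 8.2]{As2}}]\label{thm:source}
Let $X$, $X'$ be linear diagrams such that all morphism modules of the $X(i)$ are flat over $\k$. If $X'$ is equivalent to a tilting colax functor for $X$, then $\Gr(X)$ and $\Gr(X')$ are derived equivalent.
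\end{thm}

By \cite{As1}, the tilting condition is necessary for a derived equivalence of $X$ and $X'$, and it is sufficient if $X'$ is $\k$-projective. Asashiba and Pan \cite[Theorems 1.3 and 1.4]{AP} extended both results to dg categories, again under flatness assumptions. They work with \emph{standard} derived equivalences, which come from dg modules, and they leave open whether the resulting relation between diagrams is symmetric. These results suggest four problems.

(1) Remove the assumptions of flatness and projectivity.

(2) Decide whether a diagram can be recovered, up to derived equivalence, from its Grothendieck construction.

(3) Decide whether derived equivalences of dg diagrams glue when they are not assumed to be standard.

(4) Decide whether standard derived equivalence is symmetric.

In this paper we solve all four. We use \emph{Morita equivalence} of diagrams (Definition \ref{dfn:Morita}), which turns out to be the equivalence relation generated by standard derived equivalences. For (2) one has to remember the $I$-grading of $\Gr(X)$; this is clear already for a discrete category $I$. The graded modules over an $I$-graded dg category $\cA$ are the modules over a diagram $\cA^\#$, the smash product. We call $\cA$ and $\cB$ \emph{graded Morita} (resp.\ \emph{graded derived}) \emph{equivalent} if $\cA^\#$ and $\cB^\#$ are Morita (resp.\ derived) equivalent. Let $X^+$ be the trivial extension of $X$ to the category obtained from $I$ by adjoining new identities. Our main result is the following.

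\begin{thm-nn}[Theorem \ref{thm:main}]
For arbitrary diagrams $X$ and $X'$ consider the conditions:
\begin{enumerate}
\item[(i)] $X$ and $X'$ are Morita equivalent.
\item[(ii)] $\Gr(X^+)$ and $\Gr(X'^+)$ are graded Morita equivalent.
\item[(iii)] $\Gr(X)$ and $\Gr(X')$ are graded Morita equivalent.
\item[(iv)] $\Gr(X)$ and $\Gr(X')$ are Morita equivalent.
\end{enumerate}
Then $\mathrm{(i)}\Leftrightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(iv)}$. If $X$ and $X'$ are regular, for example if they are pseudofunctors, then also $\mathrm{(iii)}\Rightarrow\mathrm{(i)}$.
\end{thm-nn}

In the setting of Theorem \ref{thm:source} no dg structure is needed in the statement.

\begin{thm-nn}[Corollary \ref{cor:linear}]
If $X'$ is linear, then ``Morita'' may be replaced by ``derived'' in the theorem above, and $\mathrm{(i)}$ holds if and only if $X'$ is equivalent to a tilting colax functor for $X$.
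\end{thm-nn}

Over a field, Proposition \ref{prp:sharp} determines the categories $I$ for which regularity can be weakened to normality. Problems (3) and (4) have negative answers.

\begin{thm-nn}[Theorems \ref{thm:counter} and \ref{thm:asym}]
Over every field there are derived equivalent diagrams of dg algebras, concentrated in degrees $-1$ and $0$, whose Grothendieck constructions are not derived equivalent. Over every field, standard derived equivalence of diagrams is not symmetric.
\end{thm-nn}

Several ingredients are known. Problem (1) is the easiest of the four, and in the linear case it is solved by applying Keller's truncation argument \cite[Section 9]{Ke1} to a whole diagram. Categories graded by a small category appear in Lowen \cite{Lo}. Smash products go back to Cohen and Montgomery \cite{CM}, and were defined for a small category $I$ by Tamaki \cite{Ta}. For an action $X$ of a group, Cohen--Montgomery duality \cite{As3} says that $\Gr(X)^\#$ is equivalent to $X$, which makes the converse immediate. This fails for general $I$ (Example \ref{exm:smash}). The main new step is an intrinsic description of the perfect $X(j)$-modules inside $\cD(\Gr(X)^\#)$ (Proposition \ref{prp:primitive}). The condition used there is modelled on Cauchy completion in enriched category theory \cite{La}.

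Section 2 fixes notation. Section 3 introduces Morita equivalences of diagrams, and Section 4 treats smash products. In Section 5 we compare derived and Morita equivalence. The main theorem is proved in Section 6, and the counterexamples are given in Section 7. The last section proves a rectification theorem that is stated in Section 4.

\section{Preliminaries}

In this section we collect the facts on dg modules and colax functors that we use.

\subsection{Dg modules}
The 2-morphisms of $\dgCat$ are the closed dg natural transformations of degree $0$. For a small dg category $\cA$ let $\cC(\cA)$ be the dg category of right dg modules, and put $x^\wedge:=\cA(-,x)$. We identify the derived category $\cD(\cA)$ with the homotopy category of h-projective modules. Its subcategory of compact objects is $\per\cA$, and $\perdg\cA$ is the dg category of compact h-projective modules.

A dg functor $F\colon\cA\to\cB$ gives a restriction functor $F^*$ with a left adjoint $F_!$. The latter preserves h-projective modules, and $F_!x^\wedge\cong(Fx)^\wedge$. In this way $\cC$, $\cD$, $\per$ and $\perdg$ are pseudofunctors, and the Yoneda embedding is pseudonatural. We call $F$ \emph{quasi-fully faithful} if it is a quasi-isomorphism on all morphism complexes, and a \emph{Morita functor} if $F_!\colon\cD(\cA)\to\cD(\cB)$ is an equivalence. Dg categories joined by a zigzag of Morita functors are \emph{Morita equivalent}. The following hold over any $\k$; see \cite{Ke1,Ke2}.

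\begin{enumerate}
\item[(K1)] The $x^\wedge$ generate $\cD(\cA)$ as a localizing subcategory and $\per\cA$ as a thick subcategory. Idempotents split in both.
\item[(K2)] If $F$ is quasi-fully faithful, then $F_!\colon\cD(\cA)\to\cD(\cB)$ is fully faithful. The functor $F$ is Morita if and only if it is quasi-fully faithful and the $(Fx)^\wedge$ generate $\per\cB$ as a thick subcategory. In that case $F\op$ is Morita too.
\item[(K3)] Let $\cS$ be a small full dg subcategory of $\perdg\cB$. A quasi-fully faithful dg functor $\cA\to\cS$ is Morita if $\cS$ lies in the thick subcategory of $\per\cB$ generated by its image.
\end{enumerate}

The category $\perdg\cA$ is large, but has only a set of objects up to homotopy equivalence. Each argument below involves only a set of such categories and of functors between them. We tacitly replace these categories by small full subcategories that meet all homotopy equivalence classes, contain the objects under discussion, and are closed under the functors. They are obtained by closing an initial choice countably many times.

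\subsection{Colax functors}
We follow the conventions of \cite{As2}. A \emph{colax functor} $X$ from $I$ to a 2-category $\mathbf C$ consists of objects $X(i)$, 1-morphisms $X(a)\colon X(i)\to X(j)$ for $a\colon i\to j$, and 2-morphisms $\eta_i\colon X(\id_i)\To\id_{X(i)}$ and $\theta_{b,a}\colon X(ba)\To X(b)X(a)$, such that
\begin{gather*}
X(a)\eta_i\circ\theta_{a,\id_i}=\id=\eta_jX(a)\circ\theta_{\id_j,a},\\
X(c)\theta_{b,a}\circ\theta_{c,ba}=\theta_{c,b}X(a)\circ\theta_{cb,a}.
\end{gather*}
A \emph{$1$-morphism} $(F,\psi)\colon X\to X'$ consists of 1-morphisms $F(i)\colon X(i)\to X'(i)$ and 2-morphisms $\psi(a)\colon X'(a)F(i)\To F(j)X(a)$ such that, for $a\colon i\to j$ and $b\colon j\to k$,
\begin{align}
F(i)\eta_i\circ\psi(\id_i)&=\eta'_iF(i),\label{eq:a}\\
F(k)\theta_{b,a}\circ\psi(ba)&=\psi(b)X(a)\circ X'(b)\psi(a)\circ\theta'_{b,a}F(i).\label{eq:b}
\end{align}
It is \emph{equivariant} if all $\psi(a)$ are invertible. These are the objects and 1-morphisms of a 2-category $\Colax(I,\mathbf C)$. We use two results of Asashiba.

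\begin{enumerate}
\item[(A1)] A pseudofunctor $\mathbf C\to\mathbf D$ induces, by composition, a pseudofunctor $\Colax(I,\mathbf C)\to\Colax(I,\mathbf D)$ \cite[Theorem 6.5]{As2}.
\item[(A2)] A 1-morphism $(F,\psi)$ is an equivalence if and only if it is equivariant and all $F(i)$ are equivalences \cite[Lemma 7.1]{As2}.
\end{enumerate}

By (A1) a diagram $X$ gives colax functors $\cC(X)$, $\perdg X$, $\per X$ and $\cD(X)$. The last two take values in the 2-category $\kTri$ of triangulated $\k$-categories. We write $\kCat$ for the 2-category of small $\k$-categories.

\begin{dfn}
A colax functor is \emph{normal} if all $\eta_i$ are invertible. It is \emph{regular} if, in addition, $\theta_{s,a}$ is invertible whenever $s$ has a left inverse in $I$.

Let $I^+$ be obtained from $I$ by adjoining a new identity $1_i$ at each object $i$, so that $\id_i$ becomes an idempotent. A colax functor $X$ extends to a colax functor $X^+$ on $I^+$, in which $X^+(1_i)$, the new $\eta_i$, and all $\theta$ involving some $1_i$ are identities.
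\end{dfn}

Pseudofunctors are regular. So is every $X^+$, because only the $1_i$ have left inverses in $I^+$.

The \emph{Grothendieck construction} of a diagram $X$ has as objects the disjoint union of the object sets of the $X(i)$. For $x\in X(i)$ and $y\in X(j)$,
\[
\Gr(X)(x,y):=\bigoplus_{a\colon i\to j}X(j)(X(a)x,y).
\]
The composite of $f\colon X(a)x\to y$ and $g\colon X(b)y\to z$ is $g\circ X(b)f\circ\theta_{b,a}x$, in the summand $ba$. There are dg functors $P(i)\colon X(i)\to\Gr(X)$, $f\mapsto f\circ\eta_ix$, and 2-morphisms $\phi(a)\colon P(i)\To P(j)X(a)$, where $\phi(a)x$ is $\id_{X(a)x}$ in the summand $a$. An element $f$ of the summand $a$ equals $P(j)f\circ\phi(a)x$. A 1-morphism $(F,\psi)$ induces the dg functor $\Gr(F,\psi)$ given on the summand $a$ by $f\mapsto F(j)f\circ\psi(a)x$.

\section{Morita equivalences of colax functors}

In this section we define Morita equivalence of diagrams and compare it with the standard derived equivalences of \cite{AP}.

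\begin{dfn}\label{dfn:Morita}
A 1-morphism of diagrams $(F,\psi)\colon X\to X'$ is a \emph{Morita morphism} if every $F(i)$ is a Morita functor and every $\psi(a)x$ is invertible in $H^0X'(j)$. Two diagrams are \emph{Morita equivalent} if they are joined by a finite zigzag of Morita morphisms.
\end{dfn}

For example, the Yoneda embedding $X\to\perdg X$ is a Morita morphism by (K3).

\begin{lem}\label{lem:Morita-derived}
If $(F,\psi)$ is a Morita morphism, then $\cD(F,\psi)$ and $\per(F,\psi)$ are equivalences, and $\perdg(F,\psi)$ is a Morita morphism.
\end{lem}

\begin{proof}
The 2-morphism $\psi(a)$ induces a morphism between coproduct-preserving triangle functors $\cD(X(i))\to\cD(X'(j))$. It is invertible on representable modules, hence everywhere by (K1). Now apply (A2).
\end{proof}

\begin{dfn}\label{dfn:standard}
We write $X'\leadsto X$ if there is a 1-morphism $(Z,\psi)\colon X'\to\cC(X)$ with the following properties.
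\begin{enumerate}
\item[(S1)] For each $i$, the modules $Z(i)x$ are compact and generate $\per X(i)$ as a thick subcategory, and the maps
\[H^nX'(i)(x,y)\to\Hom_{\cD(X(i))}(Z(i)x,Z(i)y[n])\]
are bijective.
\item[(S2)] For each $a\colon i\to j$ and each h-projective resolution $p\colon M\to Z(i)x$, the map $\psi(a)x\circ X(a)_!p$ is a quasi-isomorphism.
\end{enumerate}
\end{dfn}

In \cite[Theorem 1.3]{AP} standard derived equivalence is described by four conditions, which are equivalent for $\k$-flat diagrams. The second asks for a 1-morphism $\cC(X')\to\cC(X)$ whose left derived 1-morphism is an equivalence. This is the relation $X'\leadsto X$: in one direction restrict to representable modules, and in the other tensor with $Z$. Without flatness, each of the four conditions still implies the fourth, which gives a chain $X'\leadsto T\leadsto X$.

\begin{prp}\label{prp:standard}
Morita equivalence is the equivalence relation generated by $\leadsto$.
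\end{prp}

\begin{proof}
A Morita morphism $X'\to X$ followed by the Yoneda embedding shows that $X'\leadsto X$.

Conversely, let $(Z,\psi)$ be as in Definition \ref{dfn:standard}. We use the usual homotopy fibre product of dg categories. Let $Y(i)$ have as objects the triples $(x,M,p)$ with $x\in X'(i)$, $M\in\perdg X(i)$ and $p\colon M\to Z(i)x$ a quasi-isomorphism. A morphism $(x,M,p)\to(y,N,q)$ of degree $n$ is a triple $(f,g,h)$, where $f\colon x\to y$ and $g\colon M\to N$ have degree $n$, and $h\colon M\to Z(i)y$ has degree $n-1$. Omitting the index $i$, put
\begin{align*}
d(f,g,h)&:=(df,\ dg,\ qg-Z(f)p-dh),\\
(f',g',h')(f,g,h)&:=(f'f,\ g'g,\ h'g+(-1)^{|f'|}Z(f')h).
\end{align*}
For $a\colon i\to j$ define
\begin{align*}
Y(a)(x,M,p)&:=(X'(a)x,\ X(a)_!M,\ \psi(a)x\circ X(a)_!p),\\
Y(a)(f,g,h)&:=(X'(a)f,\ X(a)_!g,\ \psi(a)y\circ X(a)_!h).
\end{align*}
This is a dg functor by (S2) and the naturality of $\psi(a)$. Write $\eta,\theta$ for the structure morphisms of $\cC(X)$. For any map $h\colon M\to Z(i)y$, the axiom \eqref{eq:b} and the naturality of $\theta$ give
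\begin{multline*}
Z(\theta'_{b,a}y)\circ\psi(ba)y\circ X(ba)_!h\\
=\psi(b)(X'(a)y)\circ X(b)_!\bigl(\psi(a)y\circ X(a)_!h\bigr)\circ\theta_{b,a}M.
\end{multline*}
Hence the triples $(\theta'_{b,a}x,\theta_{b,a}M,0)$ are closed and natural. So are the triples $(\eta'_ix,\eta_iM,0)$, by \eqref{eq:a}. The axioms of a colax functor hold componentwise. Thus $Y$ is a diagram, and the projections $X'\leftarrow Y\to\perdg X$ are 1-morphisms whose 2-morphisms are identities.

Both projections are surjective on morphism complexes. Up to shift, the kernels are the cones of $\Hom(M,N)\to\Hom(M,Z(i)y)$ and of $X'(i)(x,y)\to\Hom(M,Z(i)y)$. The first cone is acyclic because $M$ is h-projective, and the second is acyclic by (S1). By (S1) again, the first projection is surjective on objects and the image of the second generates $\per X(i)$. So both are Morita morphisms.
\end{proof}

\section{Smash products}

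In this section we show that graded Morita equivalence implies Morita equivalence for all $I$-graded dg categories.

\begin{dfn}
An \emph{$I$-grading} of a small dg category $\cA$ consists of an object $|x|$ of $I$ for each $x\in\cA$, and of decompositions of complexes $\cA(x,y)=\bigoplus_{a\colon|x|\to|y|}\cA^a(x,y)$, such that $\cA^b\cA^a\subseteq\cA^{ba}$ and $\id_x\in\cA^{\id_{|x|}}(x,x)$. The \emph{fibre} $\cA_i$ has the objects $x$ with $|x|=i$ and the morphism complexes $\cA^{\id_i}(x,y)$.

A dg functor is \emph{graded} if it preserves these data. It is \emph{fibrewise Morita} if, in addition, it is quasi-fully faithful and restricts to Morita functors on all fibres.
\end{dfn}

The dg category $\Gr(X)$ is $I$-graded. If $X$ is normal, then $P(i)$ identifies $X(i)$ with the fibre at $i$.

\begin{dfn}
The \emph{smash product} of an $I$-graded dg category $\cA$ is the following functor $\cA^\#\colon I\to\dgCat$. The objects of $\cA^\#(j)$ are the pairs $(x,a)$ with $x\in\cA$ and $a\colon|x|\to j$, and
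\[
\cA^\#(j)((x,a),(y,b)):=\bigoplus_{c\,:\,bc=a}\cA^c(x,y).
\]
For $r\colon j\to k$, the functor $\cA^\#(r)$ sends $(x,a)$ to $(x,ra)$ and is the inclusion on morphisms. We call $\cA$ and $\cB$ \emph{graded Morita} (resp.\ \emph{graded derived}) \emph{equivalent} if $\cA^\#$ and $\cB^\#$ are Morita (resp.\ derived) equivalent.
\end{dfn}

A dg $\cA^\#(j)$-module is a dg $\cA$-module $M$ with decompositions $M(x)=\bigoplus_{a\colon|x|\to j}M^a(x)$ such that $M^b\cA^c\subseteq M^{bc}$. Restriction and induction along $\cA^\#(r)$ are the exact functors
\begin{equation}\label{eq:shift}
(r^*N)^a=N^{ra},\qquad (r_!M)^c=\bigoplus_{a\,:\,ra=c}M^a.
\end{equation}
Thus a graded derived equivalence is an equivalence of derived categories of graded modules that is coherently compatible with the degree shifts $r_!$.

\begin{exm}\label{exm:smash}
If $I$ is the ordered set $0<1$, then $\Gr(X)^\#(1)\cong\Gr(X)$. If $I$ is the monoid $\mathbb N$, acting trivially on an algebra $A$, then $\Gr(X)=A[t]$, and modules over $\Gr(X)^\#$ are non-negatively graded $A[t]$-modules. So $X$ is in general not Morita equivalent to $\Gr(X)^\#$.
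\end{exm}

\begin{lem}\label{lem:fibrewise}
\begin{enumerate}
\item If $(F,\psi)\colon X\to X'$ is a Morita morphism, then $\Gr(F,\psi)$ is fibrewise Morita.
\item If $G\colon\cA\to\cB$ is fibrewise Morita, then $G$ is a Morita functor and induces a Morita morphism $\cA^\#\to\cB^\#$.
\end{enumerate}
\end{lem}

\begin{proof}
All the dg functors in question are quasi-fully faithful by their formulas. It remains to check the generation condition in (K2). If $y^\wedge$ lies in the thick subcategory generated by a family $(x^\wedge)$, and $E$ is any dg functor, then $(Ey)^\wedge$ lies in the thick subcategory generated by the $(Ex)^\wedge$. For (1) apply this to $P(i)\colon X'(i)\to\Gr(X')_i$. For (2) apply it to the inclusions $\cB_i\to\cB$, and to the functors $\cB_i\to\cB^\#(j)$, $y\mapsto(y,a)$, for $a\colon i\to j$.
\end{proof}

Forgetting the second entry and adding up the summands defines a dg functor $U\colon\Gr(\cA^\#)\to\cA$. Put $\kappa x:=(x,\id_{|x|})$. Then $U$ induces isomorphisms
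\[
\Gr(\cA^\#)(\kappa x,(y,b))=\bigoplus_{a}\ \bigoplus_{c\,:\,bc=a}\cA^c(x,y)\xrightarrow{\ \sim\ }\cA(x,y).
\]
Hence $\kappa$ extends to a fully faithful graded dg functor $\kappa\colon\cA\to\Gr(\cA^\#)$, left adjoint to $U$. The counit at $(y,b)$ is $\phi(b)\kappa y$, and $U$ sends every component of every $\phi(b)$ to an identity.

\begin{prp}\label{prp:forget}
Graded Morita equivalent $I$-graded dg categories are Morita equivalent.
\end{prp}

\begin{proof}
For a diagram $Y$ let $\cH(Y)$ be the full dg subcategory of $\perdg\Gr(Y)$ formed by those $M$ for which, in $\cD(\Gr(Y))$, the functor $\Hom(M,-)$ inverts all shifts of all morphisms $(\phi(b)y)^\wedge$.

Let $(F,\psi)\colon Y\to Y'$ be a Morita morphism. Then $G:=\Gr(F,\psi)$ is a Morita functor by Lemma \ref{lem:fibrewise}. For $b\colon k\to l$ we have
\[
G(\phi(b)y)=P(l)(\psi(b)y)\circ\phi(b)F(k)y,
\]
and the first factor is a homotopy equivalence. So $M\in\cH(Y)$ if and only if $\Hom(G_!M,-)$ inverts all shifts of all $(\phi(b)F(k)y)^\wedge$. Now $\phi(b)$ induces a morphism of triangle functors defined on $\per Y'(k)$, and the $(F(k)y)^\wedge$ generate this category. Hence the last condition is equivalent to $G_!M\in\cH(Y')$. Thus $G_!$ restricts to a quasi-equivalence $\cH(Y)\to\cH(Y')$.

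It remains to see that $\cA$ is Morita equivalent to $\cH(\cA^\#)$. The adjunction above gives an adjunction $\kappa_!\dashv U_!$ on derived categories; let $\varepsilon$ be its counit. Since $U$ inverts the $\phi(b)y$, the functor $\kappa_!$ maps $\perdg\cA$ to $\cH(\cA^\#)$. Conversely let $M\in\cH(\cA^\#)$. The objects $N$ for which $\Hom(M,-)$ inverts all shifts of $\varepsilon_N$ form a thick subcategory. It contains the representable modules, and therefore $M$. So $M$ is a direct summand of $\kappa_!U_!M$. By (K3), $x\mapsto(\kappa x)^\wedge$ is a Morita functor $\cA\to\cH(\cA^\#)$.
\end{proof}

The next theorem leads back from graded categories to diagrams. It is proved in Section \ref{sec:rect}.

\begin{thm}\label{thm:rect}
Diagrams $X$ and $X'$ are Morita equivalent in each of the following cases.
\begin{enumerate}
\item Both are normal, and $\Gr(X)$ and $\Gr(X')$ are joined by a zigzag of fibrewise Morita functors.
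\item $X^+$ and $X'^+$ are Morita equivalent.
\end{enumerate}
\end{thm}

\section{Derived equivalences of colax functors}

In this section we remove the projectivity assumption from the main theorem of \cite{As1}, which is recalled in \cite[Theorem 7.5]{As2}.

\begin{dfn}
A \emph{tilting colax functor} for a diagram $X$ is a colax functor $\cT\colon I\to\kCat$ with an equivariant 1-morphism $\cT\to\per X$ whose components are inclusions of tilting subcategories. Here a full subcategory $\cT(i)$ is \emph{tilting} if it generates $\per X(i)$ as a thick subcategory and $\Hom(M,N[n])=0$ for all $M,N\in\cT(i)$ and $n\ne0$.
\end{dfn}

For linear $X$ we have $\per X\simeq\mathcal K^{\mathrm b}(\operatorname{prj}X)$, so this is the notion of \cite{As1,As2}.

\begin{thm}\label{thm:tilting}
Let $X$, $X'$ be diagrams such that the cohomology of each $X'(i)$ is concentrated in degree $0$. Then the following are equivalent.
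\begin{enumerate}
\item $X$ and $X'$ are derived equivalent.
\item $\per X$ and $\per X'$ are equivalent in $\Colax(I,\kTri)$.
\item $H^0X'$ is equivalent in $\Colax(I,\kCat)$ to a tilting colax functor for $X$.
\item $X$ and $X'$ are Morita equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Triangle equivalences preserve compact objects.

$(2)\Rightarrow(3)$. The composite $H^0X'\to\per X'\to\per X$ is equivariant, and its components are fully faithful. Their essential images $\cT(i)$ are tilting, and $X(a)_!\cT(i)\subseteq\cT(j)$ by equivariance. By (A2), $H^0X'\to\cT$ is an equivalence.

$(3)\Rightarrow(4)$. Let $\cT$ be the tilting colax functor. Let $T(i)$ be the full dg subcategory of $\perdg X(i)$ formed by the modules isomorphic in $\per X(i)$ to an object of $\cT(i)$. By equivariance the $T(i)$ form a subdiagram $T$ of $\perdg X$. Its cohomology is concentrated in degree $0$. The truncation $\tau_{\le0}$ and $H^0$ are 2-functors on $\dgCat$, and the maps $\cA\leftarrow\tau_{\le0}\cA\to H^0\cA$ are 2-natural. We obtain 1-morphisms
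\[
X\to\perdg X\leftarrow T\leftarrow\tau_{\le0}T\to H^0T\leftarrow\cT\leftarrow H^0X'\leftarrow\tau_{\le0}X'\to X'.
\]
All of them are equivariant. The components of the first two are Morita functors by (K3), and those of the others are quasi-equivalences.

$(4)\Rightarrow(1)$. This is Lemma \ref{lem:Morita-derived}.
\end{proof}

We do not assert that a given equivalence $\cD(X')\to\cD(X)$ is standard. That can fail even for a single algebra \cite{HXZ}.

\section{Derived equivalences of Grothendieck constructions}

In this section we prove the main theorem. The converse rests on the following notion, in which we abbreviate $\cD(Y)(a)$ to $a_!$ and take all $\Hom$ in derived categories.

\begin{dfn}
Let $Y$ be a diagram such that $\cD(Y)$ is normal. An object $M$ of $\per Y(j)$ is \emph{primitive} if for all $r\colon k\to j$ and all $N\in\cD(Y(k))$ the map
\[
\mu\colon\bigoplus_{s\,:\,rs=\id_j}\Hom(s_!M,N)\to\Hom(M,r_!N),\qquad f\mapsto r_!f\circ\theta_{r,s}M\circ(\eta_jM)^{-1},
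\]
is bijective.
\end{dfn}

By the five lemma the primitive objects form a thick subcategory.

\begin{lem}\label{lem:prim-inv}
Let $(F,\psi)\colon\cD(Y)\to\cD(Y')$ be an equivalence. If one side is normal, then so is the other, and then $M$ is primitive if and only if $F(j)M$ is.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:a}. We omit the indices of $F$. By the naturality of $\psi(r)$, followed by \eqref{eq:b} and \eqref{eq:a},
\[
\psi(r)N\circ\mu\bigl(Ff\circ\psi(s)M\bigr)=F(\mu(f))
\]
for all $f\colon s_!M\to N$. So the maps $\mu$ for $(M,N)$ and for $(FM,FN)$ are isomorphic.
\end{proof}

\begin{prp}\label{prp:primitive}
Let $X$ be a regular diagram and $Y:=\Gr(X)^\#$. The primitive objects of $\per Y(j)$ form the thick subcategory generated by the modules $(x,\id_j)^\wedge$ with $x\in X(j)$.
\end{prp}

\begin{proof}
For $M=(x,\id_j)^\wedge$ we have $s_!M=(x,s)^\wedge$. By \eqref{eq:shift}, $\mu$ is then the identity of $\bigoplus_{rs=\id_j}H^0N^s(x)$. So these modules are primitive.

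For the converse put $\cA:=\Gr(X)$. Since $X$ is normal, $\iota x:=(x,\id_j)$ defines a fully faithful dg functor $\iota\colon X(j)\to Y(j)$. For $a\colon i\to j$ the left $X(j)$-module $\cA^a(x,-)$ is represented by $X(a)x$. Hence $(\iota_!L)^a(x)=L(X(a)x)$ for every dg $X(j)$-module $L$. In particular $\iota_!$ is exact. The counit $\varepsilon_N\colon\iota_!\iota^*N\to N$ is given at $(x,a)$ by the multiplication
\begin{equation}\label{eq:counit}
N^{\id_j}(X(a)x)\to N^a(x),\qquad n\mapsto n\cdot\phi(a)x.
\end{equation}

Let $M$ be primitive. We claim that $\Hom(M,-)$ inverts $\varepsilon_N$ for every $N$. Since $M$ is compact and $\iota_!\iota^*$ preserves coproducts, it suffices to treat the shifts of a representable module $N=(y,r)^\wedge$, where $r\colon k\to j$. Put
\[
K:=(y,\id_k)^\wedge,\qquad N':=\bigoplus_{s\,:\,rs=\id_j}s^*K,
\]
so that $N=r_!K$. The inclusions $(s^*K)^a=K^{sa}\subseteq(r_!K)^a$ define a morphism $\nu\colon N'\to N$. It has the following three properties.
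\begin{itemize}
\item $\iota^*\nu$ is an isomorphism, by \eqref{eq:shift}.
\item $\varepsilon_{N'}$ is an isomorphism. Indeed, for $s^*K$ the map \eqref{eq:counit} is the map
\[X(k)(X(s)X(a)x,y)\to X(k)(X(sa)x,y)\]
induced by $\theta_{s,a}x$. This is invertible because $s$ has the left inverse $r$ and $X$ is regular.
\item $\Hom(M,\nu[n])$ is bijective for all $n$. Indeed, by the compactness of $M$ and the adjunctions $s_!\dashv s^*$, it is the map $\mu$ for $K[n]$.
\end{itemize}
Since $\varepsilon_N\circ\iota_!\iota^*\nu=\nu\circ\varepsilon_{N'}$, the claim follows.

Taking $N=M$, we see that $M$ is a direct summand of $\iota_!\iota^*M$. The functor $\iota_!$ is fully faithful on $\cD(X(j))$, where idempotents split, so $M\cong\iota_!L$ for some $L$. As $\iota_!$ also preserves coproducts, $L$ is compact. The assertion now follows from (K1).
\end{proof}

\begin{thm}\label{thm:main}
For diagrams $X$ and $X'$ consider the following conditions.
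\begin{enumerate}
\item[(i)] $X$ and $X'$ are Morita equivalent.
\item[(ii)] $\Gr(X^+)$ and $\Gr(X'^+)$ are graded Morita equivalent.
\item[(iii)] $\Gr(X)$ and $\Gr(X')$ are graded Morita equivalent.
\item[(iv)] $\Gr(X)$ and $\Gr(X')$ are Morita equivalent.
\end{enumerate}
Then $\mathrm{(i)}\Leftrightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(iv)}$. If $X$ and $X'$ are regular, then $\mathrm{(i)}$, $\mathrm{(ii)}$ and $\mathrm{(iii)}$ are equivalent.
\end{thm}

\begin{proof}
Lemma \ref{lem:fibrewise} shows (i)$\Rightarrow$(iii). A Morita morphism extends to $I^+$ by $\psi(1_i):=\id$, so the same lemma shows (i)$\Rightarrow$(ii). Proposition \ref{prp:forget} shows (iii)$\Rightarrow$(iv).

Now let $X$ and $X'$ be regular and assume (iii). Choose a zigzag of Morita morphisms through diagrams
\[
\Gr(X)^\#=Y_0,\ Y_1,\ \dots,\ Y_n=\Gr(X')^\#.
\]
All $\cD(Y_m)$ are normal by Lemmas \ref{lem:Morita-derived} and \ref{lem:prim-inv}. Let $\cE_m$ be the full graded subcategory of $\Gr(\perdg Y_m)$ formed by the primitive objects. Each morphism of the zigzag induces a quasi-fully faithful graded functor between the categories $\Gr(\perdg Y_m)$. By Lemma \ref{lem:prim-inv} it restricts to a functor between the $\cE_m$ that is a quasi-equivalence on every fibre. So it is fibrewise Morita.

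Consider the graded functor
\[
\Gr(X)\xrightarrow{\ \kappa\ }\Gr(Y_0)\to\Gr(\perdg Y_0),\qquad x\mapsto(x,\id_{|x|})^\wedge.
\]
It is fully faithful, and by Proposition \ref{prp:primitive} it takes values in $\cE_0$. The fibre of $\cE_0$ at $j$ is the dg category of primitive objects of $\perdg Y_0(j)$. By the same proposition and (K3), the functor $\Gr(X)\to\cE_0$ is fibrewise Morita. The same holds for $\Gr(X')\to\cE_n$. Theorem \ref{thm:rect}(1) now gives (i).

Finally, assume (ii) for arbitrary $X$ and $X'$. The diagrams $X^+$ and $X'^+$ are regular, so they are Morita equivalent by the case just proved. Theorem \ref{thm:rect}(2) gives (i).
\end{proof}

By Proposition \ref{prp:standard}, the implication (i)$\Rightarrow$(iv) is \cite[Theorem 1.4]{AP} without its flatness assumption.

\begin{cor}\label{cor:linear}
Let $X$, $X'$ be diagrams such that the cohomology of each $X'(i)$ is concentrated in degree $0$. Then the following are equivalent.
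\begin{enumerate}
\item $X$ and $X'$ are derived equivalent.
\item $H^0X'$ is equivalent to a tilting colax functor for $X$.
\item $\Gr(X^+)$ and $\Gr(X'^+)$ are graded derived equivalent.
\end{enumerate}
They imply that
\begin{enumerate}
\item[(4)] $\Gr(X)$ and $\Gr(X')$ are graded derived equivalent,
\end{enumerate}
and $(4)$ implies that $\Gr(X)$ and $\Gr(X')$ are derived equivalent. If $X$ and $X'$ are regular, then $(1)$--$(4)$ are equivalent.
\end{cor}

\begin{proof}
The diagrams $X'$, $\Gr(X')^\#$ and $\Gr(X'^+)^\#$ have cohomology only in degree $0$. Apply Theorem \ref{thm:tilting} to each of them, and use Theorem \ref{thm:main}.
\end{proof}

\begin{exm}
Let $A$, $A'$ be $\k$-algebras and let $I$ be nonempty. Applied to constant diagrams, the corollary says that $A$ and $A'$ are derived equivalent if and only if $A\otimes_\k\k I$ and $A'\otimes_\k\k I$ are graded derived equivalent. This covers path categories, incidence categories and monoid algebras over any $\k$.
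\end{exm}

\begin{rmk}
By Theorem \ref{thm:tilting} and Proposition \ref{prp:forget}, any two graded derived equivalent $I$-graded linear categories are derived equivalent. They need not be Grothendieck constructions.
\end{rmk}

\section{Counterexamples}

In this section $\k$ is a field. We show that the hypotheses in Section 6 cannot be omitted, and that $\leadsto$ is not symmetric.

Normality is needed for (iii)$\Rightarrow$(i) even when $I$ is trivial: if $X(\id)$ is the zero functor, then all morphisms of $\Gr(X)$ vanish. For normal diagrams we have the following.

\begin{prp}\label{prp:sharp}
The implication $(4)\Rightarrow(1)$ of Corollary \ref{cor:linear} holds for all normal linear diagrams over $I$ if and only if only identities have left inverses in $I$.
\end{prp}

\begin{proof}
Under this condition on $I$, normal diagrams are regular. Suppose instead that $rs=\id_j$, where $s\colon j\to i$ is not an identity. Then $r$ is not an identity either. Let $\cB$ be the $I$-graded linear category with two objects $x$, $y$, where $|x|=i$ and $|y|=j$, generated by $\sigma\in\cB^s(y,x)$ and $\rho\in\cB^r(x,y)$ subject to $\rho\sigma=\id_y$. It has the basis $\id_x,\id_y,\sigma,\rho,\sigma\rho$. Let $\cA$ be the full subcategory on $x$. In $\cB^\#(k)$ each $(y,a)$ is a retract of $(x,ar)$ by means of $\sigma$ and $\rho$. So $\cA^\#\to\cB^\#$ is a Morita morphism.

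All fibres of $\cA$ and $\cB$ are finite-dimensional and semisimple. For $\cE\in\{\cA,\cB\}$ let $X_\cE(k)$ be the opposite of the category of finite-dimensional left $\cE_k$-modules, and put $X_\cE(a):=\cE^a\otimes_{\cE_k}-$ for $a\colon k\to l$. The composition of $\cE$ makes $X_\cE$ a normal linear diagram. The assignment $z\mapsto\cE_{|z|}(z,-)$ is a fully faithful graded functor $\cE\to\Gr(X_\cE)$, and it is fibrewise Morita by semisimplicity. Hence $\Gr(X_\cA)$ and $\Gr(X_\cB)$ are graded derived equivalent. But $\cB_j$ has one more simple module than $\cA_j$, so $X_\cA(j)$ and $X_\cB(j)$ are not derived equivalent.
\end{proof}

Next let $R:=\k[\delta]/(\delta^2)$, and let $A:=R\oplus R\xi$ be the commutative dg $R$-algebra with $|\xi|=-1$, $\xi^2=0$ and $d\xi=\delta$.

\begin{thm}\label{thm:counter}
In each of the following cases there are normal diagrams $X$, $X'$ over the group $G$, with value $A$, such that $\cD(X)=\cD(X')$ while $\cD(\Gr(X))$ and $\cD(\Gr(X'))$ are not triangle equivalent.
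\begin{enumerate}
\item[(a)] $G=\bZ/4\bZ$ and $\k$ is any field.
\item[(b)] $G=(\bZ/2\bZ)^2$, and $\k\ne\mathbb F_2$ has characteristic $2$. Here $X$ is a pseudofunctor and $X'$ is the trivial action.
\end{enumerate}
\end{thm}

\begin{proof}
We define $\gamma\colon G\times G\to R$. In case (a) put $\gamma(b,a):=1$ if $a=0$ or $b=0$, put $\gamma(1,1):=\gamma(1,2):=\delta$, and let all other values be $0$. In case (b) put $\gamma(b,a):=(1+\delta)^{b_2a_1}$. Then
\[
\gamma(c,b+a)\gamma(b,a)=\gamma(c+b,a)\gamma(c,b).
\]
In (a) this is clear if one of $a,b,c$ is zero, and otherwise both sides vanish. In (b) it holds because $\gamma$ is bimultiplicative. Let $\gamma'\colon G\times G\to\k$ be the reduction of $\gamma$ modulo $\delta$. Define $X$ and $X'$ by $X(a)=X'(a)=\id_A$, $\eta=\eta'=\id$, $\theta_{b,a}=\gamma(b,a)$ and $\theta'_{b,a}=\gamma'(b,a)$. On every dg $A$-module, multiplication by $\delta$ is null-homotopic through multiplication by $\xi$. Hence $\cD(X)=\cD(X')$.

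The dg algebra $\Gamma:=\Gr(X)$ is a free $A$-module on elements $[a]$, $a\in G$, with $[b][a]=\gamma(b,a)[a+b]$. Likewise $\Gamma':=\Gr(X')$ equals $A\otimes_\k\Lambda$, where $\Lambda=H^0\Gamma=H^0\Gamma'$. The algebra $\Lambda$ is local: its radical has square zero in (a), and it is $\k G$ in (b).

Recall that an object $T$ of a triangulated category is \emph{silting} if it generates the category as a thick subcategory and $\Hom(T,T[n])=0$ for $n>0$. If a Krull--Schmidt triangulated category has an indecomposable silting object, then this object is unique up to isomorphism and shift \cite[Theorem 2.26]{AI}. The categories $\per\Gamma$ and $\per\Gamma'$ are Hom-finite with split idempotents, and $\Gamma$, $\Gamma'$ are indecomposable silting objects. So a triangle equivalence $\cD(\Gamma')\to\cD(\Gamma)$ would send $\Gamma'$ to a shift of $\Gamma$.

We distinguish the two objects by a Toda bracket. Consider the following property of an object $T$.
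\begin{itemize}
\item[$(*)$] For each $u\colon T\to T$ with $u^2=0$, and each triangle $T\xrightarrow{u}T\xrightarrow{p}C\to T[1]$, there is $w\colon C\to T$ with $wp=u$ and $uw=0$.
\end{itemize}
Let $T$ be the free module over $\Gamma$ or $\Gamma'$, and represent $u$ by an element of degree $0$. The cone $C$ is freely generated by $e_0$ and $e_1$ with $de_1=e_0u$. After a homotopy, a morphism $w$ with $wp=u$ satisfies $w(e_0)=u$ and $w(e_1)=v_1$, where $dv_1=u^2$. Since $T$ vanishes in degree $-2$, a null-homotopy of $uw$ is an element $v_2$ with $dv_2=u^2$ and $uv_1=v_2u$. Thus the condition for $u$ is that there exist $v_1,v_2$ of degree $-1$ with
\begin{equation}\label{eq:toda}
dv_1=dv_2=u^2,\qquad uv_1=v_2u.
\end{equation}
For $\Gamma'$ we can choose $u\in\Lambda$ and $v_1=v_2=0$. So $\Gamma'$ has property $(*)$.

Put $\zeta:=\delta\xi$. The cycles of degree $-1$ in $\Gamma$ form the space $Z:=\zeta\Gamma^0\cong\Lambda$. If $dv=u^2$, then \eqref{eq:toda} implies $uv-vu\in uZ+Zu$. We give $u$ and $v$ for which this fails.

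In case (a) take $u:=[1]$ and $v:=\xi[2]$. Then $dv=\delta[2]=u^2$ and $uv-vu=\zeta[3]$, whereas $uZ+Zu=\k\zeta[1]$.

In case (b) put $g:=[(1,0)]$ and $h:=[(0,1)]$, so that $g^2=h^2=1$ and $hg=(1+\delta)gh$. Choose $\lambda\in\k\setminus\{0,1\}$, and take $u:=(1+g)+\lambda(1+h)$ and $v:=\lambda\xi gh$. Then $u^2=\lambda\delta gh=dv$ and $uv-vu=\lambda\zeta(h+\lambda g)$. The element $h+\lambda g$ is a unit of $\Lambda$, whereas $uZ+Zu\subseteq\zeta\operatorname{rad}\Lambda$.

In both cases $\Gamma$ does not have property $(*)$. Since $(*)$ is invariant under shifts and triangle equivalences, the theorem follows.
\end{proof}

\begin{thm}\label{thm:asym}
Over the ordered set $0<1<2$ there are normal diagrams $X$, $X'$ such that $X'\leadsto X$ holds and $X\leadsto X'$ does not.
\end{thm}

\begin{proof}
Let $a\colon0\to1$ and $b\colon1\to2$, and let $\cV$ be a small version of the dg category of bounded complexes of finite-dimensional vector spaces. A chain map $t\colon V\to W$ in $\cV$ defines a diagram $X_t$ as follows. Put $X_t(0)=X_t(1)=\k$, $X_t(2)=\cV$ and $X_t(a)=\id$. Let $X_t(ba)$ and $X_t(b)$ send the unique object to $V$ and $W$ respectively, and put $\theta_{b,a}:=t$. All data attached to identities of $I$ are identities.

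Let $X:=X_t$, where $t\colon\k\to C$ is the inclusion into the cone of $\id_\k$. Let $X':=X_{t'}$, where $t'\colon\k\to0$. The identity functors, with $\psi(a)=\id$, $\psi(ba)=\id$ and $\psi(b)\colon C\to0$, form a Morita morphism $X'\to X$. Hence $X'\leadsto X$.

Suppose that $(Z,\psi)\colon X\to\cC(X')$ satisfies (S1) and (S2). Since $X'(b)_!=0$, the axiom \eqref{eq:b} gives $Z(2)(t)\circ\psi(ba)=0$. The morphism $t$ has a left inverse in $\cV$, although not a closed one, so $Z(2)(t)$ is injective. Therefore $\psi(ba)=0$. By (S2) the module $Z(2)(\k)$ is acyclic, which contradicts (S1).
\end{proof}

\section{Rectification}\label{sec:rect}

In this section we prove Theorem \ref{thm:rect}.

\subsection{Diagrams from graded categories}
A \emph{pair} $(\cR,\cE)$ consists of an $I$-graded dg category $\cE$ and of dg functors $\cR_i\to\cE_i$ that are the identity on objects. For $a\colon i\to j$, the component $\cE^a$ is then a bimodule, with $\cR_j$ acting on the left and $\cR_i$ on the right. We call the pair \emph{projective} if all the left $\cR_j$-modules $\cE^a(x,-)$ are h-projective. A \emph{weak equivalence} $(\cR,\cE)\to(\cR',\cE')$ consists of a quasi-fully faithful graded functor $F\colon\cE\to\cE'$ and of Morita functors $F_i\colon\cR_i\to\cR'_i$ that commute with the given functors.

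A diagram $X$ gives a pair $\bG(X)$, formed by $\Gr(X)$ and the functors $P(i)$. In it the modules $\cE^a(x,-)=X(j)(X(a)x,-)$ are representable, so $\bG(X)$ is projective.

\begin{lem}\label{lem:pairs}
If $\bG(X)$ and $\bG(X')$ are joined by a zigzag of weak equivalences between projective pairs, then $X$ and $X'$ are Morita equivalent.
\end{lem}

\begin{proof}
For a weak equivalence $F$, restriction along $F_j$ is an equivalence of the derived categories of left modules. It sends $\cE'^a(Fx,-)$ to a module quasi-isomorphic to $\cE^a(x,-)$. So one of these is compact if and only if the other is. If all $\cE'^a(Fx,-)$ are compact, then the derived functor of $\cE'^a\otimes_{\cR'_i}-$ preserves compact objects, because the modules $\cR'_i(Fx,-)$ generate them. In that case all $\cE'^a(x',-)$ are compact. Starting from $\bG(X)$, we conclude that the modules $\cE^a(x,-)$ are compact for every pair in the zigzag.

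For such a pair, $\cE^a\otimes_{\cR_i}-$ preserves h-projective modules, since its right adjoint preserves acyclic modules. It also preserves compactness. Put
\[
S(i):=(\perdg\cR_i\op)\op,\qquad S(a):=\cE^a\otimes_{\cR_i}-.
\]
The compositions $\cE^b\otimes_{\cR_j}\cE^a\to\cE^{ba}$ and the maps $\cR_i\to\cE^{\id_i}$ are associative and unital. On the opposite categories they give the morphisms $\theta_{b,a}$ and $\eta_i$ of a diagram $S=S(\cR,\cE)$.

A weak equivalence $F$ induces quasi-equivalences $\cR'_i\otimes_{\cR_i}-\colon S(i)\to S'(i)$. Let $\psi(a)M$ be the opposite of the map
\[
\cR'_j\otimes_{\cR_j}\cE^a\otimes_{\cR_i}M\to\cE'^a\otimes_{\cR_i}M,\qquad g\otimes f\otimes m\mapsto gF(f)\otimes m.
\]
The axioms \eqref{eq:a} and \eqref{eq:b} hold because $F$ preserves the units and the composition. For $M=\cR_i(x,-)$ this map is adjoint to the quasi-isomorphism $\cE^a(x,-)\to\cE'^a(Fx,-)$. Since $F_j\op$ is Morita, it is a homotopy equivalence. By (K1) the same holds for all $M\in S(i)$. So $F$ induces a Morita morphism $S\to S'$.

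Finally, for the pair $\bG(X)$, the functors $x\mapsto X(i)(x,-)$ are Morita functors $X(i)\to S(i)$ by (K2) and (K3). Under the natural isomorphisms
\[
\cE^a\otimes_{X(i)}X(i)(x,-)\cong X(j)(X(a)x,-),
\]
the units and compositions of $\Gr(X)$ become precomposition with $\eta_ix$ and $\theta_{b,a}x$. Thus we have a Morita morphism $X\to S(\bG(X))$, and likewise for $X'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rect}(1)}
We use a graded version of the semi-free resolutions of \cite{Dr}. For an $I$-graded dg category $\cE$ we define graded functors $q\colon Q_n\to\cE$ inductively. Let $Q_0$ have the objects of $\cE$, with only the multiples of identities as morphisms. Consider all $(z,f)$, where $z\in Q_n^a(x,y)$ is a cycle, $f\in\cE^a(x,y)$ is homogeneous, and $df=q(z)$. For each of them adjoin freely a \emph{letter} $[z,f]\colon x\to y$ of \emph{level} $n+1$ and of $I$-degree $a$, with $d[z,f]=z$ and $q[z,f]=f$. This gives $Q_{n+1}$.

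Let $Q\cE$ be the union of the $Q_n$. The construction is functorial in graded functors. The functor $q\colon Q\cE\to\cE$ is quasi-fully faithful: every cycle $f$ lifts to the cycle $[0,f]$, and every cycle that maps to a boundary becomes a boundary at the next stage. Consequently $q$ is fibrewise Morita, and $Q$ preserves fibrewise Morita functors.

The composable words in the letters form a $\k$-basis of $Q\cE$. Define the \emph{weight} of a word to be the multiset of the levels of its letters. Weights are well-ordered by comparing multiplicities from the highest level downwards. The differential lowers weights, and so does the deletion of letters.

Call a word \emph{reduced} if none of its nonempty left factors has an identity as its $I$-degree. If a product $uu'$ and its left factor $u$ both have identity degree, then so does $u'$. Hence every word is uniquely a product $uw$, with $u$ in a fibre and $w$ reduced. So, forgetting the differential, $(Q\cE)^a(x,-)$ is a free left $(Q\cE)_j$-module on reduced words. Their weights give a well-ordered filtration by dg submodules whose subquotients are sums of shifted representable modules. Therefore this module is h-projective.

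Regard an $I$-graded dg category as a pair by taking $\cR_i:=\cE_i$. Then $Q\cE$ is projective, and fibrewise Morita functors are weak equivalences. For normal $X$ the pair $\Gr(X)$ is isomorphic to $\bG(X)$. Apply $Q$ to the given zigzag and attach the functors $q$ at both ends. Lemma \ref{lem:pairs} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:rect}(2)}
For an $I^+$-graded dg category $\cE$, let $\cE^\circ$ be the ideal formed by the components whose degrees lie in $I$. We say that $\cE$ \emph{has units} if there are classes $e_x\in H^0\cE^{\id_{|x|}}(x,x)$ that act as identities on both sides of $H^*\cE^\circ$. Such classes are unique. They are idempotents and are central in $H^*\cE$, because $e_yf=e_yfe_x=fe_x$ for $f\in H^*\cE(x,y)$. Moreover $(H^*\cE)e=H^*\cE^\circ$. By uniqueness, a quasi-fully faithful graded functor between categories with units preserves the units.

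\emph{Step 1: a zigzag of categories with units.}
The category $\Gr(X^+)$ has units, since $\Gr(X^+)^\circ=\Gr(X)$. Let $W$ be a diagram in a zigzag of Morita morphisms joining $X^+$ and $X'^+$, and put $\cE:=\Gr(\perdg W)$. By Lemma \ref{lem:Morita-derived}, $\per W$ is equivalent to $\per(X^+)\simeq(\per X)^+$. This gives a fully faithful graded functor $H^0\cE\to\Gr((\per X)^+)$. Hence $H^0\cE^\circ$ has identities. They act as identities on all of $H^*\cE^\circ$, because each object is the source and the target of invertible morphisms of $H^*\cE$ of any given cohomological degree. So $\cE$ has units.

By Lemmas \ref{lem:Morita-derived} and \ref{lem:fibrewise}, $\Gr(X^+)$ and $\Gr(X'^+)$ are therefore joined by a zigzag of fibrewise Morita functors between categories with units.

\emph{Step 2: making the units strict.}
Let $\cE$ have units and put $\cQ:=Q\cE$. Regard $\cQ$ as $I$-graded through the functor $I^+\to I$, $1_i\mapsto\id_i$. For each object $x$ and each cycle $e\in\cQ^\circ(x,x)$ of degree $\id_{|x|}$ representing $e_x$, adjoin freely four \emph{new letters} $g,h_1,h_2,t\colon x\to x$. They have $I$-degree $\id_{|x|}$, cohomological degrees $0,-1,-1,-2$, and differentials
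\[
dg=0,\qquad dh_1=ge-1,\qquad dh_2=eg-1,\qquad dt=eh_1-h_2e.
\]
These are the relations of Kontsevich's dg interval; see \cite{Dr}. Let $\cL$ be the resulting $I$-graded dg category. Give $g,h_1,h_2,t$ the levels $\omega,\omega+1,\omega+1,\omega+2$, so that the differential still lowers weights.

Together with the fibres $\cQ_i$ of the $I^+$-grading, $\cL$ is a pair. The left $\cQ_j$-module $\cL^a(x,-)$ is free on the words that do not have a letter of $\cQ_j$ at their left end. As before, it follows that the pair is projective.

We claim that $\cQ^\circ\to\cL$ is a quasi-isomorphism on all morphism complexes. Forgetting the differential, the right $\cQ$-module $\cL(-,y)/\cQ(-,y)$ is free on the words whose rightmost letter is new. Group these words into blocks $\{wg,wh_1\}$ of type 1 and $\{wh_2,wt\}$ of type 2. Order the blocks first by the number of new letters in $w$, then by the type, and then by the weight of $w$. Modulo earlier blocks we have
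\[
d(wg)=0,\quad d(wh_1)=\pm(wg)e,\qquad d(wh_2)=0,\quad d(wt)=\pm(wh_2)e.
\]
So $\cL(-,y)/\cQ(-,y)$ has a well-ordered filtration whose subquotients are sums of shifted cones of maps $e\colon x^\wedge\to x^\wedge$. The functor $M\mapsto(H^*M)e$ is homological, commutes with filtered colimits, and vanishes on these cones. Hence
\[
H^*\cQ^\circ=(H^*\cQ)e\to(H^*\cL)e
\]
is bijective. In $H^0\cL$ each $e_x$ is an invertible idempotent, so $(H^*\cL)e=H^*\cL$. This proves the claim.

A fibrewise Morita functor between categories with units preserves the units, so it induces a functor between the categories $\cL$. By the claim it gives a weak equivalence of pairs.

\emph{Step 3: the ends of the zigzag.}
Let $\cE=\Gr(X^+)$. There is an $I$-graded dg functor $\Gr(X^+)\to\Gr(X)$ that is $P(i)$ on the fibres and the identity on $\Gr(X^+)^\circ$. Its composite with $q$ sends each cycle $e$ of Step 2 to an element $1+dv$, where $v$ has cohomological degree $-1$ and lies in a fibre of $\Gr(X)$. Extend this composite to $\cL$ by
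\[
g\mapsto1,\qquad h_1\mapsto v,\qquad h_2\mapsto v,\qquad t\mapsto v^2.
\]
This respects the differentials, because $d(v^2)=(1+dv)v-v(1+dv)$. The extension restricts to the quasi-isomorphism $q$ on $\cQ^\circ$, so it is quasi-fully faithful by the claim. With the quasi-equivalences $q\colon\cQ_i\to X(i)$ it forms a weak equivalence from our pair to $\bG(X)$. The same applies to $X'$.

Thus $\bG(X)$ and $\bG(X')$ are joined by weak equivalences between projective pairs, and Lemma \ref{lem:pairs} finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem{As1} H.~Asashiba, \emph{Derived equivalences of actions of a category}, Appl. Categ. Structures \textbf{21} (2013), 811--836; arXiv:1111.2239.

\bibitem{As2} H.~Asashiba, \emph{Gluing derived equivalences together}, Adv. Math. \textbf{235} (2013), 134--160; arXiv:1204.0196.

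\bibitem{As3} H.~Asashiba, \emph{A generalization of Gabriel's Galois covering functors II: 2-categorical Cohen--Montgomery duality}, Appl. Categ. Structures \textbf{25} (2017), 155--186; arXiv:0905.3884.

\bibitem{AP} H.~Asashiba and S.~Pan, \emph{Characterizations of standard derived equivalences of diagrams of dg categories and their gluings}, arXiv:2201.10760, version of December 2025.

\bibitem{CM} M.~Cohen and S.~Montgomery, \emph{Group-graded rings, smash products, and group actions}, Trans. Amer. Math. Soc. \textbf{282} (1984), 237--258.

\bibitem{Dr} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem{HXZ} W.~Hu, C.~Xi and J.~Zhang, \emph{Rickard's question on standard derived equivalences}, arXiv:2608.09062.

\bibitem{Ke1} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem{Ke2} B.~Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol.~II, Eur. Math. Soc., Z\"urich, 2006, 151--190.

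\bibitem{La} F.~W.~Lawvere, \emph{Metric spaces, generalized logic, and closed categories}, Rend. Sem. Mat. Fis. Milano \textbf{43} (1973), 135--166.

\bibitem{Lo} W.~Lowen, \emph{Hochschild cohomology of presheaves as map-graded categories}, Int. Math. Res. Not. IMRN (2008).

\bibitem{Ta} D.~Tamaki, \emph{The Grothendieck construction and gradings for enriched categories}, arXiv:0907.0061.

\end{thebibliography}

\end{document}
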